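\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\SSigma}{\boldsymbol{\Sigma}}
\newcommand{\PPi}{\boldsymbol{\Pi}}
\newcommand{\DDelta}{\boldsymbol{\Delta}}
\newcommand{\uple}[1]{{\langle #1\rangle}}
\newcommand{\KK}[1]{\N\uple{#1}}
\newcommand{\Baire}{\mathcal{N}}
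\newcommand{\cantor}{2^\N}
\newcommand{\res}{{\upharpoonright}}

\title{Completeness of the Kleene--Kreisel spaces for base-complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A represented space with no countable basis can be classified by the parameter spaces that index a basis of its topology \cite{deBSS16}. Hoyrup \cite{Hoyrup17,Hoyrup22} proved that for every countable ordinal~$\alpha\geq 2$, the Kleene--Kreisel space~$\KK{\alpha}$ has no basis continuously indexed by~$\KK{\alpha}$.

We strengthen this theorem and turn it into a characterization. Given any~$\DDelta^1_\alpha$-measurable family of non-empty open subsets of~$\KK{\alpha}$, a single functional of type~$\alpha+1$ takes every value on every member of the family. We determine which spaces index a basis of~$\KK{\alpha}$ (up to a factor~$\N$), how many elements a basis must have and, for every computable~$\alpha\geq2$, which oracles enumerate the computable open sets. In each case the lower bound is already forced by the clopen neighbourhoods of one point.

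All these results come from one reduction, showing that it is~$\PPi^1_\alpha$-hard to tell a closed discrete sequence of functionals from a dense one.

\section{Introduction}
Following de~Brecht, Schr\"oder and Selivanov \cite{deBSS16}, a space~$\X$ is~\defin{$\Y$-based} if the range of some continuous function~$\Y\to\O(\X)$ is a basis of~$\X$. The spaces~$\KK{0}=\N$, $\KK{1}=\N^\N$, $\KK{2}=\N^{\N^\N},\ldots$ provide the standard scale of parameters, and~$\KK{\alpha}$ is~$\KK{\alpha+1}$-based.

The matching lower bound is Theorem~6.4 of \cite{Hoyrup17}. It states that~$\KK{\alpha}$ is not~$\KK{\alpha}$-based for~$\alpha\geq2$, and that for finite~$k\geq 2$ the computable open subsets of~$\KK{k}$ can be enumerated neither from a~$\Sigma^1_k$-set of indices nor with a~$\Delta^1_k$ oracle. The effective statement for infinite computable ordinals is raised there and left aside. The proof is a diagonal argument with multi-valued functions, whose general theory is developed in \cite{Hoyrup22}. To our knowledge these are the best previous results.

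The ordinal in Hoyrup's theorem cannot be raised. However, the theorem only excludes continuous families that form a whole basis, and it does not say what a successful parameter space or oracle must look like. We prove the following for~$\alpha\geq 2$.
\begin{itemize}
\item Continuity can be weakened to~$\DDelta^1_\alpha$-measurability, which is optimal. Moreover, such a family fails at all points at once: one clopen set splits all its non-empty members (Theorem~\ref{thm_meas}).
\item The space~$\KK{\alpha}$ is complete for its level: if it is~$(\N\times\Y)$-based, then so is \emph{every}~$\KK{\alpha+1}$-based space. We characterize these parameter spaces (Theorem~\ref{thm_param}).
\item With no definability assumption, the least size of a basis of~$\KK{\alpha}$ is the least number of compact sets covering~$\KK{\alpha+1}$ (Theorem~\ref{thm_weight}).
\item Hoyrup's lower bound already holds for a countable closed subspace with only one non-isolated point (Theorem~\ref{thm_countable}).
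\item For every computable~$\alpha$, an oracle enumerates the computable open subsets of~$\KK{\alpha}$ if and only if all~$\Pi^1_\alpha$-subsets of~$\N$ are~$\Sigma^0_2$ relative to it (Theorem~\ref{thm_eff} and Corollary~\ref{cor_oracle}).
\end{itemize}

We replace diagonalization by a many-one reduction, which combines three known ideas. The first is Kreisel's description of projective sets by functionals \cite{Kreisel59,Normann80,SS15}, also used in \cite{Hoyrup17}. The second is to build a countable space from a set of branches of the binary tree \cite{Nyikos89,TU05}; see \cite{BGL24} for the complexity of related ideals. The third is to obstruct convergence in a function space by using a point where the domain is not locally compact, as in \cite{Pol74,Schroder09,GTZ11}. The new step is to arrange that the set produced by the reduction is either dense or indexed by a functional, and that this functional can be computed.

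Section~\ref{sec_background} collects the facts we need about functionals. Section~\ref{sec_reduction} contains the reduction. We apply it to bases in Section~\ref{sec_bases} and to computable enumerations in Section~\ref{sec_enum}.

\section{Background}\label{sec_background}
We use the standard theory of represented spaces \cite{Pauly16}. Let~$\Baire=\N^\N$. A space~$\X$ comes with a partial surjection~$\delta_X:\subseteq\Baire\to X$ and carries its final topology, which is sequential. A function is \defin{continuous} (resp.\ \defin{computable}) if it has a continuous (resp.\ computable) realizer on names. A set is \defin{decidable} if its characteristic function is computable. We write~$\C(\X,\Y)$ for the function space and~$\oplus$ for disjoint sums.

\paragraph{Open sets.}
A name of~$U\in\O(\X)$ enumerates cylinders whose union intersects~$\dom(\delta_X)$ in~$\delta_X^{-1}(U)$. A function~$\phi:\Y\to\O(\X)$ is continuous exactly when the relation~$\delta_X(q)\in\phi(\delta_Y(p))$ is open in~$\dom(\delta_Y)\times\dom(\delta_X)$.

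\paragraph{Words and trees.}
The cylinder of a finite word~$\sigma$ is~$[\sigma]$, and~$b\res n$ is the prefix of~$b$ of length~$n$. A \defin{tree} is a prefix-closed set~$T$ of binary words, and~$[T]$ is its set of infinite branches. For words~$\sigma_i$ and~$b\in\cantor$, we write~$\sigma_i\to b$ if each prefix of~$b$ is a prefix of almost all~$\sigma_i$. The interleaving of~$t,a\in\cantor$ is~$t\oplus a$. The map~$\iota(p)=0^{p(0)}10^{p(1)}1\ldots$ is a homeomorphism from~$\Baire$ onto the binary sequences with infinitely many~$1$'s.

\paragraph{The hyperprojective hierarchy.}
As in \cite{SS15}, $\SSigma^1_1$ is the class of analytic sets, $\PPi^1_\beta$ is the dual class of~$\SSigma^1_\beta$, and~$\SSigma^1_{\beta+1}$ consists of the projections along~$\Baire$ of~$\PPi^1_\beta$-sets. For a limit ordinal~$\lambda$, the class~$\SSigma^1_\lambda$ consists of the projections of sets~$\bigcap_{1\leq\beta<\lambda}A_\beta$ with~$A_\beta\in\SSigma^1_\beta$. Each~$\SSigma^1_\beta$ contains the lower classes and their duals. It is closed under countable unions and intersections, continuous preimages and projections. It has universal sets, so it differs from~$\PPi^1_\beta$.

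When working with computable ordinals, we fix a sufficiently long computable well-ordering in which limits are decidable and predecessors are computable. The classes~$\Sigma^1_\beta$ and~$\Pi^1_\beta$ are defined along it by the same clauses, starting from~$\Sigma^1_1$ and requiring an index of~$A_\beta$ to be computable from~$\beta$. They have the usual effective forms of the properties above.

\subsection{Kleene--Kreisel functionals}
Let~$\KK{0}=\N$, $\KK{\beta+1}=\C(\KK{\beta},\N)$ and~$\KK{\lambda}=\prod_{\beta<\lambda}\KK{\beta}$ for limit~$\lambda$. All ordinals are countable.

\begin{theorem}[\cite{SS15}]\label{thm_SS}
For~$\beta\geq1$, a non-empty subset of~$\Baire$ is in~$\SSigma^1_\beta$ if and only if it is a continuous image of~$\KK{\beta}$.
\end{theorem}

The next four lemmas rest on classical arguments \cite{Kleene59,Kreisel59,Normann80,SS15}. We include proofs because we need them at every computable ordinal. All the inductions are uniform, so they are effective transfinite recursions. We state the effective versions. The same proofs apply to all countable ordinals, with boldface classes, continuous functions, clopen sets and arbitrary sequences.

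\begin{lemma}\label{lem_dense}
$\KK{\beta}$ has a computably equivalent representation whose domain contains a dense computable sequence. Any two distinct points of~$\KK{\beta}$ are separated by a decidable set.
\end{lemma}
\begin{proof}
Let~$\delta[u]$ be the set of points having a name that extends~$u$. We build~$\delta$ together with an algorithm which, given words~$u,v$, returns either
\begin{itemize}
\item a computable name, extending~$u$, of a point of~$\delta[u]\cap\delta[v]$, or
\item a decidable set containing~$\delta[u]$ and disjoint from~$\delta[v]$.
\end{itemize}
Taking~$u=v$ gives the dense sequence. Separation of points follows by induction, using projections and evaluations on a dense sequence.

The case of~$\N$ is clear. In a product, $u$ and~$v$ constrain finitely many coordinates. If the algorithm for one of them returns a set, return its preimage. Otherwise combine the names obtained in all coordinates.

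Assume that~$\delta$ has been built for~$\Z$. Name~$x\in\C(\Z,\N)$ by any list of pairs~$(w,n)$ such that~$x=n$ on~$\delta[w]$ for each pair, and the cylinders~$[w]$ cover~$\dom(\delta)$. This is equivalent to the usual representation. Given finite lists~$u,v$, run the algorithm for~$\Z$ on~$(w,w')$ for all pairs~$(w,n),(w',n')$ in~$uv$ with~$n\neq n'$.

Suppose that some call returns a point~$z$. If both pairs are in~$u$, return~$\emptyset$. If both are in~$v$, return the whole space. Otherwise return~$\{x:x(z)=n\}$, where~$(w,n)$ is the pair in~$u$.

Suppose instead that all calls return sets~$E_{w,w'}$. Let~$x(z)=n$ for the first pair~$(w,n)$ of~$uv$ such that~$z\in E_{w,w'}$ for all~$(w',n')$ in~$uv$ with~$n'\neq n$, and let~$x(z)=0$ if there is none. If~$z\in\delta[w]$ then~$(w,n)$ qualifies, and no pair~$(w',n')$ with~$n'\neq n$ does, as~$z\notin E_{w',w}$. So~$x$ satisfies all the pairs of~$uv$. Return~$u$ followed by a computable name of~$x$.
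\end{proof}

\begin{lemma}\label{lem_upper}
For~$\beta\geq1$, the set of names of elements of~$\KK{\beta}$ is~$\Sigma^1_\beta$. The sets of names of elements of~$\KK{\beta+1}$ and of~$\O(\KK{\beta})$ are~$\Pi^1_\beta$.
\end{lemma}
\begin{proof}
Let~$\EQ_\beta$ be the set of pairs of names of a common element of~$\KK{\beta}$. We show that it is~$\Sigma^1_\beta$, which is clear for~$\beta=1$. One has~$(r,r')\in\EQ_{\beta+1}$ iff for all~$(p,q)\in\EQ_\beta$, the evaluations of~$r$ on~$p$ and of~$r'$ on~$q$ halt with the same value. This condition is~$\Pi^1_\beta$. At a limit, $\EQ_\lambda$ is a uniform intersection of sets of lower levels. Finally, a list of cylinders with union~$O$ names an open subset of~$\KK{\beta}$ iff~$p\in O\Rightarrow q\in O$ for all~$(p,q)\in\EQ_\beta$.
\end{proof}

Together with Theorem~\ref{thm_SS}, this gives the known fact that~$\KK{\beta}$ is~$\KK{\beta+1}$-based. For~$\alpha\geq2$, define
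\[
\Z_\alpha=\KK{\beta}\quad\text{if }\alpha=\beta+1,\qquad
\Z_\alpha=\bigoplus_{1\leq\beta<\alpha}\KK{\beta}\quad\text{if $\alpha$ is a limit.}
\]

\begin{lemma}\label{lem_shape}
For~$\beta\geq1$, one has~$\KK{\beta}\cong\KK{\beta}\times\Baire$. For~$\alpha\geq2$, one has~$\KK{\alpha}\cong\C((\Z_\alpha\times\Baire)\oplus\W',\N)$ for some possibly empty space~$\W'$. The isomorphisms are computable.
\end{lemma}
\begin{proof}
Every~$\KK{\gamma}$ has~$\N$ as a factor. For successor~$\gamma$, this is seen by identifying~$\N$ with~$\mathbb{Z}$ and mapping~$f$ to~$(f(z_0),f-f(z_0))$ for a computable point~$z_0$. Hence~$\KK{\gamma}\cong\N\times\KK{\gamma}$, and
\[
\KK{\gamma+1}\cong\KK{\gamma+1}^\N\cong(\N\times\KK{\gamma+1})^\N\cong\Baire\times\KK{\gamma+1}.
\]
At a limit, use the factor~$\KK{1}\cong\Baire\times\Baire$. This proves the first assertion, which implies~$\Z_\alpha\cong\Z_\alpha\times\Baire$.

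Let~$\W_0$ be a point, $\W_{\beta+1}=\KK{\beta}$ and~$\W_\lambda=\bigoplus_{\beta<\lambda}\W_\beta$. By induction~$\KK{\alpha}\cong\C(\W_\alpha,\N)$, and~$\Z_\alpha$ is a summand of~$\W_\alpha$.
\end{proof}

\begin{lemma}\label{lem_trees}
Let~$\alpha\geq2$ and~$C\in\Pi^1_\alpha(\cantor)$. There are trees~$(R_z)_{z\in\Z_\alpha}$, with~$\sigma\in R_z$ decidable in~$(z,\sigma)$, such that~$B=\bigcup_z[R_z]$ is in~$\Pi^1_\alpha$ and
\[
t\in C\iff\forall a\in\cantor,\ t\oplus a\in B.
\]
\end{lemma}
\begin{proof}
We first recall Kreisel's normal form: for~$\beta\geq1$ and~$A\in\Sigma^1_\beta(\Baire)$, there is a decidable predicate~$P$ such that
\begin{equation}\label{eq_kreisel}
b\in A\iff\exists z\in\KK{\beta}\ \forall n,\ P(b,z,n).
\end{equation}
For~$\beta=1$ it is Kleene's normal form. If \eqref{eq_kreisel} holds and~$(z_j)$ is a dense computable sequence in~$\KK{\beta}$, then
\[
b\notin A\iff\exists H\in\KK{\beta+1}\ \forall j,\ \neg P(b,z_j,H(z_j)).
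\]
For the forward direction, let~$H(z)$ be the least~$n$ with~$\neg P(b,z,n)$. For the converse, the open set~$\{z:P(b,z,H(z))\}$ contains no~$z_j$, so it is empty. At a limit~$\lambda$, witnesses for all the sets~$A_\beta$ combine into one element of~$\KK{\lambda}$. In both cases the remaining projection along~$\Baire$ is absorbed using Lemma~\ref{lem_shape}.

If~$A\subseteq\cantor$ satisfies \eqref{eq_kreisel}, let~$R_z$ be the set of words~$\sigma$ having an extension~$b\in\cantor$ such that~$P(b,z,n)$ for all~$n<|\sigma|$. This is a tree, and it is decidable by effective compactness of~$\cantor$. As~$P$ is continuous in~$b$, one has~$[R_z]=\{b\in\cantor:\forall n,P(b,z,n)\}$. So~$A=\bigcup_z[R_z]$.

Now write~$t\in C\iff\forall p\in\Baire,\ (t,p)\in B'$. Here~$B'$ is~$\Sigma^1_\beta$ if~$\alpha=\beta+1$, and is a uniform union of~$\Sigma^1_\beta$-sets, $1\leq\beta<\alpha$, if~$\alpha$ is a limit. Let~$B$ consist of the sequences~$t\oplus\iota(p)$ with~$(t,p)\in B'$, and of all~$t\oplus a$ with~$a\notin\iota(\Baire)$. It has the same form as~$B'$. Apply the previous paragraph to~$B$, or to each term of the union.
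\end{proof}

\section{Discrete sets and dense sets}\label{sec_reduction}
From now on~$\alpha\geq2$ and~$\X=\KK{\alpha}$. Subsets of~$\N$ are identified with elements of~$\cantor$.

\begin{theorem}\label{thm_gap}
Let~$C\in\PPi^1_\alpha(\cantor)$. There exist an injective sequence~$(x_k)_{k\in\N}$ in~$\X$, a colouring~$c:\N\to\N$ and a continuous map~$t\mapsto I_t\subseteq\N$ such that:
\begin{enumerate}
\item If~$t\in C$, then some~$F_t\in\KK{\alpha+1}$ satisfies~$F_t(x_k)=k$ for all~$k\in I_t$.
\item If~$t\notin C$, then~$\{x_k:k\in I_t,\ c(k)=i\}$ is dense in~$\X$ for every~$i$.
\end{enumerate}
If~$\alpha$ is computable and~$C\in\Pi^1_\alpha$, then the sequence, the colouring and the map are computable, and~$F_t$ is computable from~$t\in C$.
\end{theorem}

In the first case each clopen set~$F_t^{-1}(n)$ contains at most one point of~$\{x_k:k\in I_t\}$, so this set is closed and discrete. We first define the sequence, then prove one lemma for each case.

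\subsection{The sequence}\label{sec_sequence}
By Lemma~\ref{lem_shape} we identify~$\X$ with~$\C(\W,\N)$, where~$\W=(\Z\times\Baire)\oplus\W'$ and~$\Z=\Z_\alpha$. Take~$(R_z)$ and~$B$ from Lemma~\ref{lem_trees}. Let~$(q_j)$ be dense in~$\dom(\delta_Z)$ and let~$z_j=\delta_Z(q_j)$. Let~$(d_m)$ be a sequence in~$\X$ such that~$(d_\uple{i,j})_{j\in\N}$ is dense for each~$i$. In the effective case these sequences can be taken computable, by Lemma~\ref{lem_dense}.

Each number~$k$ is read as a pair~$k=\uple{m,\sigma}$ of a number and a binary word, through a computable bijection. In~$\Baire$, let
\[
o=0^\omega\qquad\text{and}\qquad p_{n,k}=0^n(k+1)0^\omega.
\]
For~$k=\uple{m,\sigma}$, let~$G_k$ be the set of~$(z,p)\in\Z\times\Baire$ such that~$p\in[0^n(k+1)]$ for some~$n$ satisfying
\begin{equation}\label{eq_G}
n\leq m\qquad\text{or}\qquad\big(n\leq|\sigma|\text{ and }\sigma\res n\in R_z\big).
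\end{equation}
Only finitely many~$n$ are involved, so~$G_k$ is clopen in~$\W$. It contains the point~$w_k=(z_0,p_{0,k})$ and no point~$(z,o)$. Define recursively
\begin{align*}
v_k&=1+\max\big(\{d_m(w_k)\}\cup\{x_l(w_k):l<k\}\big),\\
x_k(w)&=\begin{cases}d_m(z,o)+v_k&\text{if }w=(z,p)\in G_k,\\ d_m(w)&\text{if }w\notin G_k.\end{cases}
\end{align*}
Then~$x_k\in\X$, and the sequence is computable in the effective case. By construction,
\begin{gather}
x_k(w_k)>d_m(w_k)\quad\text{and}\quad x_k(w_k)>x_l(w_k)\text{ for all }l<k,\label{eq_distinct}\\
x_k(z,p)\neq x_k(z,o)\quad\text{for all }(z,p)\in G_k.\label{eq_jump}
\end{gather}
In particular the sequence is injective.

\subsection{Branches outside~$B$}
\begin{lemma}\label{lem_conv}
If~$\sigma_i\to b$ and~$b\notin B$, then~$x_\uple{m,\sigma_i}$ converges to~$d_m$ for every~$m$.
\end{lemma}
\begin{proof}
Let~$k_i=\uple{m,\sigma_i}$, so that~$k_i\to\infty$. We show that each~$w\in\W$ has a neighbourhood meeting~$G_{k_i}$ for only finitely many~$i$.

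The set~$\W'$ meets no~$G_k$, and~$\Z\times[0^n(l+1)]$ can only meet~$G_l$. The remaining points have the form~$w=(z,o)$. As~$b\notin[R_z]$, there is~$n>m$ with~$b\res n\notin R_z$. Consider the neighbourhood
\[
\{z':b\res n\notin R_{z'}\}\times[0^n]
\]
of~$w$. If it contains a point~$(z',p)\in G_{k_i}$, then \eqref{eq_G} holds for some~$n'\geq n>m$. Hence~$\sigma_i\res n'\in R_{z'}$, and so~$\sigma_i\res n\in R_{z'}$. This is impossible once~$\sigma_i$ extends~$b\res n$.

It follows that the function sending~$(i,q)$ to~$x_{k_i}(\delta_W(q))$ and~$(\infty,q)$ to~$d_m(\delta_W(q))$ is locally constant on~$(\N\cup\{\infty\})\times\dom(\delta_W)$. Currying gives a continuous map from the one-point compactification~$\N\cup\{\infty\}$ to~$\X$, which is the claimed convergence.
\end{proof}

\subsection{Branches inside~$B$}
\begin{lemma}\label{lem_index}
Let~$T$ be a tree with~$[T]\subseteq B$, and let~$I=\{\uple{m,\sigma}:m\in\N,\sigma\in T\}$. There is a continuous~$F:\X\to\N$ such that~$F(x_k)=k$ for all~$k\in I$. In the effective case, $F$ is computable from~$T$.
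\end{lemma}
\begin{proof}
Let~$V_k$ be the set of~$x\in\X$ such that~$x(w_k)=x_k(w_k)$ and
\[
x(z_j,p_{n,k})\neq x(z_j,o)\quad\text{whenever }j\leq k\text{ and }(z_j,p_{n,k})\in G_k.
\]
Membership in~$V_k$ is decided by finitely many evaluations of~$x$. By \eqref{eq_jump} one has~$x_k\in V_k$, and by \eqref{eq_distinct} one has~$x_k\notin V_l$ for~$l>k$. So the function
\[
F(x)=\max\big(\{0\}\cup\{k\in I:x\in V_k\}\big)
\]
has the required values. It remains to find, from a name~$r$ of~$x$, a finite set containing every~$k\in I$ such that~$x\in V_k$.

For~$q\in\dom(\delta_Z)$, run the evaluation algorithm on the names~$r$ and~$(q,o)$, and let~$\mu(q)$ be the length of the prefix of~$o$ that it reads. The function~$\mu$ is computable from~$r$, hence locally constant, and
\begin{equation}\label{eq_mod}
x(\delta_Z(q),p)=x(\delta_Z(q),o)\quad\text{for all }p\in[0^{\mu(q)}].
\end{equation}
Say that a word~$\sigma$ is \emph{blocked by}~$j$ if~$j\leq|\sigma|$, $\mu(q_j)\leq|\sigma|$ and~$\sigma\res\mu(q_j)\in R_{z_j}$. Extensions of blocked words are blocked.

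Every~$b\in B$ has a blocked prefix. Indeed, let~$q$ be a name of some~$z$ with~$b\in[R_z]$, and let~$n=\mu(q)$. The conditions~$\mu(q')=n$ and~$b\res n\in R_{\delta_Z(q')}$ hold for all names~$q'$ close to~$q$, hence for some~$q_j$. All long enough prefixes of~$b$ are then blocked by~$j$.

The unblocked words of~$T$ therefore form a tree with no infinite branch. By K\"onig's lemma there is~$L$ such that all the words of~$T$ of length~$L$ are blocked, and we find such an~$L$ by search. Let~$k=\uple{m,\sigma}\in I$.
\begin{itemize}
\item Assume that~$m\geq\mu(q_0)$. One has~$(z_0,p_{m,k})\in G_k$, while \eqref{eq_mod} gives~$x(z_0,p_{m,k})=x(z_0,o)$. So~$x\notin V_k$.
\item Assume that~$|\sigma|\geq L$ and~$k\geq L$. The word~$\sigma\res L$ is blocked by some~$j\leq L\leq k$. For~$n=\mu(q_j)$ one has~$(z_j,p_{n,k})\in G_k$, while \eqref{eq_mod} gives~$x(z_j,p_{n,k})=x(z_j,o)$. So~$x\notin V_k$.
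\end{itemize}
Thus~$x\in V_k$ implies either~$k<L$, or~$m<\mu(q_0)$ and~$|\sigma|<L$. This leaves an explicit finite set of candidates.

We have computed~$F$ relative to~$T$ and to the data~$(R_z)$, $(q_j)$, $(d_m)$, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
Let~$T_t$ be the tree of prefixes of the sequences~$t\oplus a$, $a\in\cantor$. Let~$I_t=\{\uple{m,\sigma}:m\in\N,\sigma\in T_t\}$, which is computable from~$t$. Let~$c(\uple{m,\sigma})=i$ when~$m=\uple{i,j}$.

If~$t\in C$ then~$[T_t]\subseteq B$ and Lemma~\ref{lem_index} applies. If~$t\notin C$, take~$b\in[T_t]\setminus B$. By Lemma~\ref{lem_conv}, $x_\uple{m,b\res n}$ converges to~$d_m$ for each~$m$. So the closure of~$\{x_k:k\in I_t,\ c(k)=i\}$ contains the dense sequence~$(d_\uple{i,j})_{j\in\N}$.
\end{proof}

\section{Applications to bases}\label{sec_bases}
Our lower bounds apply to families that are much weaker than bases.

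\begin{definition}
A family~$\U$ of open sets \defin{approaches} a point~$x$ if every clopen neighbourhood of~$x$ contains a non-empty member of~$\U$.
\end{definition}

That member need not contain~$x$. Bases, local bases at~$x$ and~$\pi$-bases all approach~$x$. This remains true if they are taken for any coarser topology that contains the clopen sets, such as the regular or zero-dimensional reflection of~$\X$. These reflections differ from~$\X$, which is not regular \cite{Schroder09}.

\begin{lemma}\label{lem_test}
In Theorem \ref{thm_gap}, fix~$x\in\X$ and let~$S_t=\{x_k:k\in I_t\}\setminus\{x\}$. If~$\U$ approaches~$x$, then
\begin{equation}\label{eq_test}
t\in C\iff\exists U\in\U,\ U\neq\emptyset\text{ and }U\cap S_t=\emptyset.
\end{equation}
In the effective case, if~$x$ and~$t$ are computable, it suffices that every decidable neighbourhood of~$x$ contains a non-empty member of~$\U$.
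\end{lemma}
\begin{proof}
If~$t\notin C$ then~$S_t$ is dense, because removing~$x$ affects at most one colour. If~$t\in C$, let~$n=F_t(x)$. The clopen neighbourhood~$F_t^{-1}(n)$ of~$x$ meets~$S_t$ at most in~$x_n$. If~$x_n\neq x$, intersect it with a set separating~$x$ from~$x_n$ (Lemma~\ref{lem_dense}). We obtain a clopen neighbourhood of~$x$ that is disjoint from~$S_t$, and it is decidable under the effective assumptions.
\end{proof}

\subsection{Measurable families}
\begin{theorem}\label{thm_meas}
Let~$Y\in\SSigma^1_\alpha(\Baire)$ and let~$(U_y)_{y\in Y}$ be non-empty open subsets of~$\KK{\alpha}$. Assume that~$\{y\in Y:x\notin U_y\}\in\SSigma^1_\alpha$ for each~$x\in\KK{\alpha}$. Then there is~$F\in\KK{\alpha+1}$ such that
\[
F(U_y)=\N\quad\text{for every }y\in Y.
\]
In particular the family approaches no point.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm_gap} to a set~$C\in\PPi^1_\alpha\setminus\SSigma^1_\alpha$. The set
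\[
C'=\{t:\exists y\in Y\ \exists i\ \forall k,\ (k\in I_t\text{ and }c(k)=i)\Rightarrow x_k\notin U_y\}
\]
is in~$\SSigma^1_\alpha$. It is contained in~$C$, because a dense set meets every~$U_y$. So there is~$t\in C\setminus C'$. Let~$F=c\circ F_t$. As~$t\notin C'$, for all~$y$ and~$i$ there is~$k\in I_t$ such that~$x_k\in U_y$ and~$c(k)=i$, and then~$F(x_k)=i$.

For any point~$x$, the clopen neighbourhood~$F^{-1}(F(x))$ contains no~$U_y$.
\end{proof}

The continuous part of Hoyrup's theorem is a special case. Given a continuous~$\phi:\X\to\O(\X)$, let~$U_y=\phi(\delta_X(y))$ and let~$Y$ be the set of names~$y$ such that~$U_y\neq\emptyset$. Then~$Y$ is relatively open in~$\dom(\delta_X)\in\SSigma^1_\alpha$, and each set~$\{y\in Y:x\notin U_y\}$ is relatively closed in~$Y$. So the range of~$\phi$ approaches no point, and is not a basis.

\begin{remark}
Call a family~$(U_y)_{y\in\Baire}$ of possibly empty open sets~$\Gamma$-\emph{measurable} if~$\{y:x\in U_y\}\in\Gamma$ for each~$x$. Theorem~\ref{thm_meas} applies to the non-empty members of any~$\DDelta^1_\alpha$-measurable family, since non-emptiness can be tested on a dense sequence.

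The class~$\DDelta^1_\alpha=\SSigma^1_\alpha\cap\PPi^1_\alpha$ cannot be replaced by either of these two classes. Let~$U_y$ be the open set named by~$y$ whenever~$y$ is a name, so that every open set occurs. By Lemma~\ref{lem_upper}, the family is~$\PPi^1_\alpha$-measurable if we put~$U_y=\emptyset$ for the other~$y$, and~$\SSigma^1_\alpha$-measurable if we put~$U_y=\X$.
\end{remark}

\subsection{Parameter spaces}
We now allow any represented space~$\Y$ such that~$\N\times\Y$ is a continuous image of~$\Y$. Every~$\KK{\beta}$ has this property, and every space acquires it when multiplied by~$\N$. Condition 3 below is of the same kind as those used to compare compact covers in \cite{FG24}.

\begin{theorem}\label{thm_param}
For such a space~$\Y$, the following are equivalent:
\begin{enumerate}
\item $\KK{\alpha}$ is~$\Y$-based.
\item The range of some continuous~$\phi:\Y\to\O(\KK{\alpha})$ approaches some point.
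\item Every~$C\in\PPi^1_\alpha(\cantor)$ is the projection of a closed subset of~$\Y'\times\cantor$, for some open subspace~$\Y'$ of~$\Y$.
\item Every~$\KK{\alpha+1}$-based represented space is~$\Y$-based.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $1\Rightarrow2$ is clear, and $4\Rightarrow1$ holds because~$\KK{\alpha}$ is~$\KK{\alpha+1}$-based.

$2\Rightarrow3$. The set~$\Y'=\{y:\phi(y)\neq\emptyset\}$ is open. By \eqref{eq_test}, $C$ is the projection of~$\{(y,t)\in\Y'\times\cantor:\phi(y)\cap S_t=\emptyset\}$. This set is closed, as its complement is a union of open rectangles~$\{y:x_k\in\phi(y)\}\times\{t:k\in I_t\}$.

$3\Rightarrow4$. Let~$\mathbf{E}$ be~$\KK{\alpha+1}$-based. By Lemma~\ref{lem_upper} and the embedding~$\iota$, there are~$D\in\PPi^1_\alpha(\cantor)$ and a continuous~$\psi:D\to\O(\mathbf{E})$ whose range is a basis. Let~$D$ be the projection of a closed set~$H\subseteq\Y'\times\cantor$, with sections~$H_y\subseteq D$. For a binary word~$\sigma$ and~$y\in\Y'$, let
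\begin{equation}\label{eq_basis}
\phi(\sigma,y)=\bigcap\{\psi(t):t\in H_y\cap[\sigma]\},
\end{equation}
the empty intersection being~$\mathbf{E}$. For~$y\notin\Y'$, let~$\phi(\sigma,y)=\emptyset$.

Choose an open set~$O\subseteq\cantor\times\Baire$ that agrees with the relation~$\delta_E(q)\in\psi(t)$ on~$D\times\dom(\delta_E)$. Choose an open set~$O'\subseteq\Baire\times\cantor$ that agrees with the relation~$(\delta_Y(p),t)\notin H$ when~$\delta_Y(p)\in\Y'$. Then~$\delta_E(q)\in\phi(\sigma,\delta_Y(p))$ if and only if
\[
\delta_Y(p)\in\Y'\quad\text{and}\quad\forall t\in[\sigma],\ (p,t)\in O'\text{ or }(t,q)\in O.
\]
As~$[\sigma]$ is compact, this condition is open in~$(p,q)$. So~$\phi$ takes open values and is continuous.

Let~$U$ be an open neighbourhood of~$e\in\mathbf{E}$. Take~$t\in D$ with~$e\in\psi(t)\subseteq U$, and~$y$ with~$t\in H_y$. By continuity of~$\psi$, some prefix~$\sigma$ of~$t$ satisfies~$e\in\psi(t')$ for all~$t'\in D\cap[\sigma]$. Then~$e\in\phi(\sigma,y)\subseteq U$. So~$\mathbf{E}$ is~$(\N\times\Y)$-based, hence~$\Y$-based.
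\end{proof}

\subsection{Arbitrary families}
Let~$\kappa_\alpha$ be the least number of compact sets covering~$\KK{\alpha+1}$.

\begin{theorem}\label{thm_weight}
The space~$\KK{\alpha}$ has a basis of size~$\kappa_\alpha$, and no smaller family of open sets approaches any point. So its weight, its~$\pi$-weight, and its character and~$\pi$-character at each point all equal~$\kappa_\alpha$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm_SS} and Lemma~\ref{lem_upper}, $\KK{\alpha+1}$ maps continuously onto every non-empty set in~$\PPi^1_\alpha(\cantor)$, and is a continuous image of one of them. So~$\kappa_\alpha$ is the least cardinal such that each of these sets is a union of at most~$\kappa_\alpha$ compact sets. It is uncountable, as~$\iota(\Baire)$ is not~$\sigma$-compact.

If~$\U$ approaches a point, then \eqref{eq_test} expresses any~$C\in\PPi^1_\alpha(\cantor)$ as the union of the compact sets~$\{t:U\cap S_t=\emptyset\}$, for non-empty~$U\in\U$. Hence~$|\U|\geq\kappa_\alpha$.

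Conversely, Lemma~\ref{lem_upper} gives a continuous surjection~$\psi:D\to\O(\X)$ with~$D\in\PPi^1_\alpha(\cantor)$. Write~$D$ as a union of compact sets~$H_y$, $y<\kappa_\alpha$. As in the previous proof, the sets \eqref{eq_basis} are open by compactness and form a basis.
\end{proof}

\begin{remark}
Let~$\mathfrak{d}$ be the dominating number. Becker \cite{Becker89} proved it consistent with ZFC that some analytic set~$A\subseteq\cantor$ has no family of~$\mathfrak{d}$ compact subsets that is cofinal among its compact subsets. The compact subsets of~$A$ form a~$\PPi^1_2$-set in the hyperspace of~$\cantor$, and the union of a compact family of compact sets is compact. So there is always a cofinal family of size at most~$\kappa_2$. Thus~$\kappa_2>\mathfrak{d}$ in Becker's model, whereas~$\kappa_2=\mathfrak{d}$ under the continuum hypothesis. Whether~$\N^{\N^\N}$ has a basis of size~$\mathfrak{d}$ is therefore independent of ZFC.
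\end{remark}

\subsection{A countable subspace}
\begin{theorem}\label{thm_countable}
The space~$\KK{\alpha}$ has a countable closed subspace~$Q$, with exactly one non-isolated point, whose topology is a~$\PPi^1_\alpha$-complete subset of~$2^Q$. The space~$Q$ is~$\KK{\alpha+1}$-based and is not~$\KK{\alpha}$-based.
\end{theorem}
\begin{proof}
Carry out the construction of Section~\ref{sec_sequence} for a~$\PPi^1_\alpha$-complete set~$C$. For a set~$P$ of binary words let~$Q_P=\{x_\uple{0,\sigma}:\sigma\in P\}$. Let~$Q$ consist of~$d_0$ and all the points~$x_\uple{0,\sigma}$, which are distinct by \eqref{eq_distinct}.

We claim that if~$\sigma_i\to b\in B$ and~$k_i=\uple{0,\sigma_i}$, then~$(x_{k_i})$ does not converge. Take~$z$ with~$b\in[R_z]$. Let~$n_i$ be the length of the longest common prefix of~$\sigma_i$ and~$b$, and let~$p_i=p_{n_i,k_i}$. Then~$(z,p_i)\in G_{k_i}$ and~$p_i\to o$. A limit~$x$ would agree with almost all~$x_{k_i}$ on the compact set~$\{z\}\times\{o,p_0,p_1,\ldots\}$. By \eqref{eq_jump} we would get~$x(z,p_i)\neq x(z,o)$ for almost all~$i$, contradicting the continuity of~$x$.

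Every sequence of distinct words has a subsequence converging to some~$b\in\cantor$. As~$\X$ is sequential and Hausdorff, the claim and Lemma~\ref{lem_conv} show that:
\begin{itemize}
\item $Q_P\cup\{d_0\}$ is always closed in~$\X$,
\item $Q_P$ is closed iff every~$b\in\cantor$ that is a limit of words of~$P$ lies in~$B$.
\end{itemize}
By the first item, $Q$ is closed and its points other than~$d_0$ are isolated. The condition in the second item is~$\PPi^1_\alpha$, and for~$P=T_t$ it is equivalent to~$t\in C$. So the topology of~$Q$ is~$\PPi^1_\alpha$-complete, and~$d_0$ is not isolated.

An indexed basis of~$\X$ restricts to one of~$Q$, so~$Q$ is~$\KK{\alpha+1}$-based. If a continuous~$\phi:\KK{\alpha}\to\O(Q)$ indexed a basis, then~$t\in C$ would be equivalent to the existence of~$y$ with~$d_0\in\phi(y)$ and~$\phi(y)\cap Q_{T_t}=\emptyset$. By Lemma~\ref{lem_upper}, $C$ would be in~$\SSigma^1_\alpha$, a contradiction.
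\end{proof}

\section{Computable enumerations}\label{sec_enum}
An enumeration may be helped by a complicated set of indices or by an oracle. We treat both resources together.

\begin{theorem}\label{thm_eff}
Let~$\alpha\geq2$ be a computable ordinal and let~$J,A\subseteq\N$. The following are equivalent:
\begin{enumerate}
\item The computable open subsets of~$\KK{\alpha}$ form the range of an~$A$-computable function~$\N\times J\to\O(\KK{\alpha})$.
\item There are an~$A$-computable~$\phi:\N\times J\to\O(\KK{\alpha})$ and a computable point~$x$ such that every decidable neighbourhood of~$x$ contains a non-empty value of~$\phi$.
\item Every set in~$\Pi^1_\alpha(\N)$ has the form~$\{e:\exists i\in J,\ P(e,i)\}$, where~$P$ is~$\Sigma^0_2$ relative to~$A$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $1\Rightarrow2$ is clear.

$2\Rightarrow3$. Let~$E\in\Pi^1_\alpha(\N)$ and~$t_e=0^e1^\omega$. Apply the effective part of Theorem~\ref{thm_gap} to~$C=\{t_e:e\in E\}$. The set~$K=\{k:x_k\neq x\}$ omits at most one number, so it is computable. By Lemma~\ref{lem_test}, $e\in E$ if and only if there is~$i\in J$ such that
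\[
\exists n\ \big[\ \exists m,\ d_m\in\phi(n,i)\quad\text{and}\quad\forall k\in I_{t_e}\cap K,\ x_k\notin\phi(n,i)\ \big].
\]
Running an algorithm for~$\phi$ gives~$A$-c.e.\ relations that coincide with~$d_m\in\phi(n,i)$ and~$x_k\in\phi(n,i)$ whenever~$i\in J$. With these relations substituted, the displayed formula is~$\Sigma^0_2$ relative to~$A$.

$3\Rightarrow1$. Let~$E$ be the set of~$e$ such that the~$e$th c.e.\ set of cylinders names an open set~$U_e\subseteq\KK{\alpha}$. It is~$\Pi^1_\alpha$ by Lemma~\ref{lem_upper}, so there is an~$A$-computable predicate~$P'$ such that
\[
e\in E\iff\exists i\in J\ \exists n\ \forall j,\ P'(e,i,n,j).
\]
On input~$(\uple{e,n},i)$, enumerate the~$e$th c.e.\ set of cylinders while searching for~$j$ with~$\neg P'(e,i,n,j)$. If one is found, add the cylinder~$\Baire$. Let~$i\in J$. If the search succeeds, the output names the whole space. Otherwise~$e\in E$ and the output names~$U_e$. So all values are computable open sets, and every~$U_e$ with~$e\in E$ occurs.
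\end{proof}

\begin{corollary}\label{cor_oracle}
Let~$\alpha\geq2$ be a computable ordinal.
\begin{enumerate}
\item An oracle~$A$ enumerates the computable open subsets of~$\KK{\alpha}$ if and only if every set in~$\Pi^1_\alpha(\N)$ is~$\Sigma^0_2$ relative to~$A$.
\item No function defined on a set in~$\Sigma^1_\alpha(\N)$ and computable from a~$\Delta^1_\alpha$ oracle has all the decidable subsets of~$\KK{\alpha}$ among its values in~$\O(\KK{\alpha})$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first assertion take~$J=\{0\}$. For the second, such a function would give condition 2 with~$J\in\Sigma^1_\alpha$ and~$A\in\Delta^1_\alpha$. Condition 3 would then imply~$\Pi^1_\alpha(\N)\subseteq\Sigma^1_\alpha(\N)$, which is false.
\end{proof}

For finite~$\alpha$, the second assertion contains both effective statements of \cite[Theorem 6.4]{Hoyrup17}. For infinite~$\alpha$, it gives their extension to the constructive ordinals.

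\section{Discussion and results}
For~$\alpha\geq2$, indexing the topology of~$\KK{\alpha}$ is exactly as hard as describing the~$\PPi^1_\alpha$-sets, in each of the following senses:
\begin{itemize}
\item A space~$\N\times\Y$ indexes a basis exactly when these sets are projections of closed sets over its open subspaces (Theorem~\ref{thm_param}).
\item There is a basis of size at most~$\kappa$ exactly when these sets are unions of at most~$\kappa$ compact sets (Theorem~\ref{thm_weight}).
\item For computable~$\alpha$, an oracle enumerates the computable open sets exactly when the~$\Pi^1_\alpha$-sets of numbers are~$\Sigma^0_2$ relative to it (Corollary~\ref{cor_oracle}).
\end{itemize}
The task does not become easier if one asks only for a family approaching one point. The impossibility theorem of \cite{Hoyrup17} also persists for~$\DDelta^1_\alpha$-measurable families (Theorem~\ref{thm_meas}) and on a countable closed subspace (Theorem~\ref{thm_countable}).

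We have not settled two questions. Does Theorem~\ref{thm_param} hold without the assumption that~$\N\times\Y$ is a continuous image of~$\Y$? For which ordinals~$2\leq\alpha<\beta$ is it consistent that~$\KK{\alpha}$ and~$\KK{\beta}$ have different weights?

\end{document}
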